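# Exact spin bags in the doped t–J model at arbitrary t/J

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a hole in the square-lattice t–J model is an exact quasiparticle on the infinite lattice, for isotropic exchange and every $t/J$, provided a staggered field of any strength pins the Néel direction. At fixed momentum the one-hole spectrum is discrete up to one magnon gap above the one-hole ground-state energy. For these bands we construct almost local spin bag operators whose spectral function at half filling is a single sharp peak of weight one. In ground states with hole density $\rho$, the same operators have total weight $1+O(\rho)$, energy shift $O(\rho)$ and linewidth $O(\sqrt\rho)$. Neither the hopping nor the exchange is assumed small.

Many theories of the cuprate superconductors assume that a hole in an antiferromagnet moves together with the spin disorder it creates, as one long-lived particle. This is the string or spin bag picture [1]. Eder and Ohta [2], following a proposal of Dagotto and Schrieffer [3], tested it on a $4\times4$ cluster. They found composite operators whose spectrum is nearly a single peak at half filling and remains simple up to doping $1/8$, and they expected the same on the infinite lattice. Larger simulations [4] and diagrammatic theories [5] support a quasiparticle, while other work disputes it [6]. The rigorous constructions of quasiparticle bands known to us require a weak perturbation of a product state [7], and the general theory of local creation operators assumes that an isolated band exists [8,9].

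Here we prove that the band exists at any $t/J$, and that its operators continue to work at nonzero hole density. The price is a staggered field, which may be arbitrarily weak. Such a field models the mean field of neighboring planes and has been realized with cold atoms [10].

The Hamiltonian is $H=H_t+H_s$, with

$$
H_t=-t\sum_{\langle x,y\rangle,s}(\hat c^\dagger_{xs}\hat c_{ys}+{\rm H.c.}),\qquad
H_s=J\sum_{\langle x,y\rangle}\Big(\mathbf S_x\cdot\mathbf S_y-\frac{n_xn_y}{4}\Big)-h\sum_x(-1)^{x_1+x_2}S^z_x .
$$

Here $\hat c_{xs}=c_{xs}(1-n_{x,-s})$, $t$ is real, and $J,h>0$. All states are free of double occupancy, and all operators preserve this constraint. The translation $T_x$ includes an exchange of $\uparrow$ and $\downarrow$ when $x_1+x_2$ is odd, so it commutes with $H$. We write $A_x=T_xAT_x^\dagger$. Lattice distances refer to the maximum norm, and $B_r(x)$ is the square of radius $r$ around $x$, with $B_r=B_r(0)$.

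We work on even $L\times L$ tori and let $L\to\infty$. Constants $C,c$ may depend on $t,J,h$, but never on $L$ or the doping. Let $\Omega$ be the half-filled ground state and $E_0$ its energy. On the infinite lattice we use the Hilbert space generated from $\Omega$ by local operators, and we measure energies from $E_0$. Let $\Delta$ be the gap at half filling, $E_1$ the bottom of the one-hole spectrum, and $H(k)$ the one-hole Hamiltonian at momentum $k$.

**Theorem 1.** *For every $k$, the spectrum of $H(k)$ below $E_1+\Delta$ consists of isolated eigenvalues of finite multiplicity. At most $e^{C/\epsilon^2}$ of them lie below $E_1+\Delta-\epsilon$. The energy $E_1$ is an eigenvalue at some momentum $k_0$, and there is an eigenvalue below $E_1+\Delta$ whenever $|t|\sum_j(k_j-k_{0j})^2<\Delta$.*

A gap alone does not suffice for this, since in a gapped spin liquid the hole can split into a holon and a spinon. Our main task is to show that a state of bounded energy contains a bounded mean number of suitably dressed spin defects. We use three known results. At each site, let $|0\rangle$ be the spin state favored by the field, and choose the phase of the other spin state $|1\rangle$ so that every bond singlet reads $(|00\rangle+|11\rangle)/\sqrt2$.

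(a) *Lee–Yang property* [11]. Call a tensor $\phi$ with binary indices $r$-stable if $f(z)=\sum_S\phi_S\prod_{x\in S}z_x$ has no zero with all $|z_x|<r$. Stability survives nonzero limits, and the contraction of two indices whose radii have product greater than one. At half filling and $h=0$, the matrix $e^{-\beta H_s}$ is 1-stable for all $\beta\ge0$.

(b) *Gap* [12]. For all $J\ge0$, the half-filled ground state on each torus is unique and has a gap of at least $h$. Hence $\Delta\ge h$.

(c) *Locality* [13]. Let $A^{[r]}$ be the normalized partial trace of $A$ onto $B_r$. Call $A$ almost local if $\|A-A^{[r]}\|$ decays rapidly, that is, faster than every power of $r$. For strictly local $A$, the evolved operator $A(\tau)=e^{iH\tau}Ae^{-iH\tau}$ obeys $\|A(\tau)-A(\tau)^{[r]}\|\le C_Ae^{v|\tau|-r}$. Commutators with $H$, and time averages with a Schwartz weight, preserve almost locality. The same holds for $H_s$.

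By (b), quasi-adiabatic continuation in $J$ gives a unitary $U$ that maps the Néel state $|0\cdots0\rangle$ to $\Omega$. It commutes with translations and with every $n_x$. Conjugation by $U^{\pm1}$ preserves almost locality. These constructions are uniform in $L$ and converge as $L\to\infty$.

We call the images of spin and hole configurations under $U$ *dressed configurations*. Put

$$
q_x=U(1-|0\rangle\langle0|_x)U^\dagger,\qquad N_X=\sum_{x\in X}q_x ,\qquad N=\sum_xq_x .
$$

Thus $N$ counts defects, meaning holes and dressed spin flips, and $N\Omega=0$. On the infinite lattice, the dressed configurations with finitely many defects form an orthonormal basis and span a core for $H$.

We begin with the undoped magnet on a torus. In the basis $|\sigma_x=\pm1\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$,

$$
(H_s\psi)(\sigma)=-\frac h2\sum_x\psi(\sigma^x)-\frac J2\sum_{\langle x,y\rangle}1_{\sigma_x=\sigma_y}\,[\psi(\sigma)+\psi(\sigma^{xy})],\tag{1}
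$$

where superscripts mark flipped spins. Hence $\Omega(\sigma)>0$, and $\mu=\Omega^2$ is a probability measure. A *pinning* $\zeta$ fixes $\sigma$ on some set $Y$. For $x\notin Y$ let $p(x|\zeta)=\mu(\sigma_x=1|\zeta)$.

**Lemma 1.** *There are $b,\kappa,C>0$, depending only on $h/J$, such that $b\le p(x|\zeta)\le1-b$. If two pinnings of the same set differ only at distance at least $d$ from $x$, then $|p(x|\zeta)-p(x|\zeta')|\le Ce^{-\kappa d}$.*

*Proof.* First let $h\ge h_0=250J$. Following Kirkwood and Thomas [14], we seek $\Omega\propto e^g$ with real, translation-invariant $g=\sum_{X\ne\emptyset}g_X\prod_{x\in X}\sigma_x$. Let $\nabla_xg=g(\sigma^x)-g(\sigma)$, and define $\nabla_{xy}$ likewise. The function $\sum_x\nabla_xg$ has coefficients $-2|X|g_X$, so the eigenvalue equation becomes

$$
g_X=\frac1{2|X|}\sum_x(\Theta_x)_X,\qquad
\Theta_x=e^{\nabla_xg}-1-\nabla_xg+\frac Jh\sum_{y=x+e_1,\,x+e_2}1_{\sigma_x=\sigma_y}(1+e^{\nabla_{xy}g}).\tag{2}
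$$

Use the norms $\|g\|=\sum_{X\ni0}|g_X|e^{{\rm diam}X}$ and $|f|_0=\sum_X|f_X|e^{{\rm diam}(X\cup\{0\})}$. The second is submultiplicative. For $y$ adjacent to $0$ we have $|\nabla_0g|_0=2\|g\|$, $|\nabla_{0y}g|_0\le8\|g\|$ and $|1_{\sigma_0=\sigma_y}|_0\le2$. Exactly $|X|$ translations move a point of $X$ to the origin. Therefore the right side of (2) has norm at most

$$
\tfrac12|\Theta_0|_0\le\tfrac12\big(e^{2\|g\|}-1-2\|g\|\big)+\frac{2J}h\big(1+e^{8\|g\|}\big).
$$

The same estimates, applied to differences, show that (2) is a contraction of the ball $\|g\|\le1/50$. Its fixed point gives a positive eigenvector, which must be $\Omega$.

In $\mu\propto e^{2g}$, the log-odds of $\sigma_x$ given all other spins is at most $4\|g\|$ in modulus, so $1/3\le p\le2/3$. Flipping $\sigma_y$ changes this conditional probability by at most $D_{xy}=2\sum_{X\ni x,y}|g_X|$. Since $|X|\le(2\,{\rm diam}X+1)^2$, we have $\sum_yD_{xy}e^{|x-y|/2}\le23\|g\|<1/2$. Dobrushin's comparison theorem [15] then gives

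$$
|p(x|\zeta)-p(x|\zeta')|\le\sum_{y:\,\zeta_y\ne\zeta'_y}\ \sum_{n\ge1}(D^n)_{xy}\le e^{-d/2}.
$$

We reach $h<h_0$ by analytic continuation, in the spirit of Penrose and Lebowitz [16]. Let ${\rm Re}\,h>0$. A Trotter step in the field rescales every variable $z_x$ by a factor of modulus less than one. By (a), the vector $e^{-\beta H_s}|0\cdots0\rangle$ is therefore 1-stable. Let $f$ be its polynomial.

For $r<1$, take $f(rz)f(rw)$, set $z_y=w_y=\zeta_y$ on $Y$, and contract the two indices at each site outside $Y\cup\{x\}$. The result $F(z_x,w_x)$ is affine in each variable and has no zero for $|z_x|,|w_x|<1/r$. Thus both factors in

$$
Q=\frac{F(1,1)}{F(-1,1)}\cdot\frac{F(-1,1)}{F(-1,-1)}
$$

have positive real part, and $Q$ avoids $(-\infty,0]$. So $(\sqrt Q-1)/(\sqrt Q+1)$ is holomorphic in $h$ and has modulus less than one.

For real $h$, $Q$ tends to $p/(1-p)$ as $r\to1$ and then $\beta\to\infty$. By Vitali's theorem,

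$$
\lambda_\zeta(h)=\frac{\sqrt p-\sqrt{1-p}}{\sqrt p+\sqrt{1-p}}
$$

extends to a holomorphic map of the right half-plane into the unit disc. The Schwarz–Pick lemma, applied between $h_0$ and $h$, keeps $\lambda_\zeta(h)$ uniformly away from $\pm1$. This gives $b$.

The difference $\lambda_\zeta-\lambda_{\zeta'}$ is bounded by $2$ everywhere and by $Ce^{-d/2}$ on $[h_0,2h_0]$. The two-constants theorem bounds it at $h$ by $Ce^{-\theta d/2}$, where $\theta>0$ is the harmonic measure of that segment seen from $h$. Finally, $p=(1+\lambda)^2/(2+2\lambda^2)$ is Lipschitz in $\lambda$. ∎

We can now count defects. Let $N_h$ be the number of holes.

**Lemma 2.** *On every torus, and hence on the infinite lattice, $N\le C(H-E_0)+C'N_h$.*

*Proof.* We start at half filling and write $\psi=F\Omega$. Let $\Pi_B$ be the orthogonal projector that replaces $F$ by its conditional expectation given the spins outside $B$. From (1), dropping the nonnegative exchange contribution,

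$$
\langle\psi|H_s-E_0|\psi\rangle\ge\frac h2\sum_x\sum_{\{\sigma,\sigma^x\}}\Omega(\sigma)\Omega(\sigma^x)|F(\sigma)-F(\sigma^x)|^2\ge h\sum_x\langle\psi|1-\Pi_x|\psi\rangle .\tag{3}
$$

The last step uses $u^2v^2/(u^2+v^2)\le uv/2$ for $u,v>0$.

Next we show that, for some constant $K$,

$$
1-\Pi_B\le C|B|^K\sum_{x\in B}(1-\Pi_x),\tag{4}
$$

using the spectral independence argument of Ref. [17]. By Lemma 1, under any pinning the free spins have variances bounded below and exponentially decaying covariances. Their correlation matrix therefore has norm at most some $K\ge1$. Fix the spins outside $B$ and let $m=|B|$. Then

$$
{\rm Var}F=\mathbb E\,{\rm Var}(F|\sigma_x)+\frac{|{\rm Cov}(F,\sigma_x)|^2}{{\rm Var}\,\sigma_x},
$$

and the last terms sum over $x\in B$ to at most $K\,{\rm Var}F$.

Let $a_m$ be the best constant in place of $C|B|^K$ in (4), over all sets of size $m$. Summing over $x$ gives $(m-K)a_m\le(m-1)a_{m-1}$. For $m\le2K$ the constants $a_m$ are uniformly bounded, because each configuration has conditional probability at least $b^m$. Iteration proves (4).

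Now let $O$ be an operator in $B_r$, and let $\zeta$ pin all spins outside $B_{3r}$. Consider two pinnings that differ only at distance at least $d$ from a set $X$. Revealing the spins of $X$ one at a time, Lemma 1 shows that the two laws on $X$ differ by at most $C|X|e^{-\kappa d}$ in total variation.

The expectation of $O$ in the normalized pinned state is $\langle O\rangle_\zeta=\mathbb E[G|\zeta]$, where $G(\xi)=\langle\chi_\xi|O|\chi_\xi\rangle$. Here $\xi$ is the configuration outside $B_r$, and $\chi_\xi$ is the square root of the conditional law on $B_r$. The bound $\|\chi_\xi-\chi_{\xi'}\|^2\le\|\chi_\xi^2-\chi_{\xi'}^2\|_1$ shows that $G$ is within $C\|O\|re^{-\kappa r/2}$ of a function of the spins in $B_{2r}$. The law of those spins depends on $\zeta$ by at most $Cr^2e^{-\kappa r}$. Since $\langle\Omega|O|\Omega\rangle$ is an average of the $\langle O\rangle_\zeta$,

$$
\|\Pi_{B_{3r}}O\,\Pi_{B_{3r}}\|=\max_\zeta|\langle O\rangle_\zeta|\le|\langle\Omega|O|\Omega\rangle|+C\|O\|r^2e^{-\kappa r/2}.
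$$

Take $O=(q_0^{[r]})^2$. As $q_0$ is almost local and annihilates $\Omega$, the numbers $\theta_r=\|q_0\Pi_{B_r}\|$ decay rapidly, uniformly in $L$.

We combine these facts as in the stability theory of gapped phases [18]. The projectors $\Pi_{B_r}$ decrease to $|\Omega\rangle\langle\Omega|$, so

$$
q_0=q_0(1-\Pi_{B_0})+\sum_{r\ge1}q_0\Pi_{B_{r-1}}(1-\Pi_{B_r}).
$$

With $\theta_{-1}=1$, the Cauchy–Schwarz inequality gives $q_0=q_0^2\le C\sum_{r\ge0}\theta_{r-1}(1-\Pi_{B_r})$. Insert (4), sum the corresponding bounds for all sites, and use (3). This gives $N\le C(H_s-E_0)$ at half filling.

Finally, both $N$ and $H_s$ conserve the set $Y$ of hole positions. Let $V$ be the isometry that fills these holes with spins $|0\rangle$. On states with hole set $Y$, we have $\|V^\dagger H_sV-H_s\|\le(4J+h/2)|Y|$. Also, $\|V^\dagger q_xV-q_x\|$ decays rapidly with the distance from $x$ to $Y$, so $\|V^\dagger NV-N\|\le C|Y|$. The lemma follows because $\pm H_t\le4|t|N_h$. ∎

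We need one more tool. Suppose $A$ is almost local and $A\Omega=A^\dagger\Omega=0$. Let $Q_r$ project onto states with a defect in $B_r$, so that $Q_r\le N_{B_r}$. Put $A'_r=U(U^\dagger AU)^{[r]}U^\dagger$. Then $\|A'_r(1-Q_r)\|=\|A'_r\Omega\|\le\|A-A'_r\|$, and likewise for the adjoint. Hence $Q_rA'_rQ_r$ converges rapidly to $A$. Taking successive differences,

$$
A=\sum_{r\ge0}A^{(r)},\qquad A^{(r)}=Q_rA^{(r)}Q_r .\tag{5}
$$

Each $A^{(r)}$ acts only on the dressed sites in $B_r$, and $\|A^{(r)}\|$ decays rapidly.

*Proof of Theorem 1.* Write $H_s-E_0$ as a sum of translates of one local Hermitian term with zero mean in $\Omega$. Following Kitaev [19], average each term over the evolution under $H_s$. Use a real Schwartz weight whose Fourier transform equals one at zero and is supported in $(-h,h)$. The sum is unchanged, and by (b) each term now annihilates $\Omega$. So do the hopping terms. By (5), on the infinite lattice,

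$$
H=\sum_{x,r}\Phi_{x,r},\qquad \pm\Phi_{x,r}\le\varphi_rN_{B_r(x)},
$$

with rapidly decaying $\varphi_r$. Each $\Phi_{x,r}$ conserves $N_h$, acts on the dressed sites in $B_r(x)$, and annihilates states with no defect there.

Tile the plane with $\ell\times\ell$ cells. Call $(x,r)$ *cut* if $B_r(x)$ lies in no single cell, and put $W=\sum_{\rm cut}\varphi_rN_{B_r(x)}$. A given term is cut for a fraction at most $4r/\ell$ of the $\ell^2$ positions of the tiling. The average of $W$ over these positions is therefore at most $CN/\ell$.

For a cell $\Lambda$, let $H^0_\Lambda$ be the sum of the terms inside it. Let $H_\Lambda$ be the compression of the full $H$ to configurations with no defect outside $\Lambda$, regarded as an operator on the dressed sites of $\Lambda$. The two differ only through cut terms, so

$$
H_\Lambda-H^0_\Lambda\le\sum_{\rm cut}\varphi_rN_{B_r(x)\cap\Lambda}.
$$

Since also $H\ge\sum_\Lambda H_\Lambda^0-W$, we obtain $H\ge\sum_\Lambda H_\Lambda-2W$.

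Each $H_\Lambda$ conserves the number of holes in its cell and annihilates the defect-free state. By the variational principle, it is at least $E_1$ on states with one hole, and at least $\Delta$ on states with defects but no hole.

In the one-hole sector, let $F_\ell$ project onto configurations whose defects all lie within distance $\ell$ of the hole. Every other configuration has a defect outside the hole's cell. Averaging over the positions of the tiling gives

$$
H\ge E_1+\Delta(1-F_\ell)-CN/\ell .
$$

Lemma 2 bounds $N$ by $C(H-E_1+1)$ in this sector. Hence

$$
(1+C/\ell)(H-E_1)\ge\Delta(1-F_\ell)-C/\ell .\tag{6}
$$

A one-hole state has the form $\sum_yT_yv_y$, where $v_y$ belongs to the space $\mathfrak h$ of states with the hole at the origin. Its component at momentum $k$ is $\sum_ye^{-ik\cdot y}v_y\in\mathfrak h$. Only $H_t$ moves the hole, so

$$
H(k)=H_s|_{\mathfrak h}+\sum_{j=1,2}(e^{-ik_j}M_j+{\rm H.c.}),\qquad\|M_j\|\le|t|.\tag{7}
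$$

Inequality (6) holds for $H(k)$ at almost every $k$, and by (7) at every $k$. On $\mathfrak h$, the rank of $F_\ell$ is at most $2^{(2\ell+1)^2}$. The min-max principle with $\ell$ of order $1/\epsilon$ proves the discreteness and the counting bound.

By continuity, the bottom of the spectrum of $H(k)$ equals $E_1$ at some $k_0$. There it is an eigenvalue, with unit eigenvector $u$. By (7), $\langle u|H(k)|u\rangle$ is a constant plus one cosine for each direction, of amplitude at most $2|t|$, and it is minimal at $k_0$. It is therefore at most $E_1+|t|\sum_j(k_j-k_{0j})^2$. ∎

We turn to the spin bag operators. Let $A,B$ be almost local operators that remove one electron. In any stationary, translation-invariant state, define

$$
(A,B)_k=\sum_xe^{-ik\cdot x}\langle\{A_x^\dagger,B\}\rangle,\qquad
(A,A(\tau))_k=\int e^{i\omega\tau}\mathcal A(k,\omega)\,d\omega .
$$

The form $(\cdot,\cdot)_k$ is positive semidefinite and invariant under time evolution. The measure $\mathcal A$ is the sum of the removal and addition spectra of $A$. At half filling $A^\dagger\Omega=0$, and $(A,B)_k$ is the scalar product of the momentum-$k$ components of $A\Omega$ and $B\Omega$.

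**Theorem 2.** *Let $E<E_1+\Delta$ be an eigenvalue of $H(k_*)$ with multiplicity $m$. There are almost local operators $\tilde c_1,\dots,\tilde c_m$, each removing one electron, and a smooth Hermitian matrix $\varepsilon(k)=\sum_y\varepsilon(y)e^{-ik\cdot y}$ with $\varepsilon(k_*)=E$, such that*

$$
[H,\tilde c_j]=\sum_{i,y}\varepsilon_{ij}(y)\,\tilde c_{i,y}+R_j,\qquad R_j\Omega=R_j^\dagger\Omega=0 .\tag{8}
$$

*On a neighborhood $\mathcal U$ of $k_*$, $\varepsilon(k)$ is analytic and $(\tilde c_i,\tilde c_j)_k=\delta_{ij}$ at half filling. For $k\in\mathcal U$, let $w$ be a unit eigenvector of $\varepsilon(k)$ with eigenvalue $\varepsilon$. Then $\tilde c=\sum_jw_j\tilde c_j$ has, at half filling,*

$$
\mathcal A(k,\omega)=\delta(\omega-\varepsilon).
$$

*For each such $k$ and $w$, an operator supported in $B_\ell$ reproduces this spectrum up to total weight $Ce^{-c\ell}$.*

*Proof.* We use the energy filtering of Refs. [8,9]. By Theorem 1 and (7), there is $\eta<h/2$ such that, for $k$ near $k_*$, the spectrum of $H(k)$ in $[E-\eta,E+\eta]$ consists of $m$ eigenvalues within $\eta/2$ of $E$. Their projector $P(k)$ is analytic.

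The vectors $A\Omega$, with $A$ strictly local and creating a hole at the origin, are dense in $\mathfrak h$. Choose $v_j=A_j\Omega$ of this form so that the $P(k_*)v_j$ are independent. Near $k_*$ the matrix $S_{ij}(k)=\langle v_i|P(k)|v_j\rangle$ is invertible, and $u_j(k)=\sum_iP(k)v_i\,(S^{-1/2})_{ij}$ is an analytic orthonormal frame.

Choose $\phi(\tau)$ so that $\int\phi(\tau)e^{i\omega\tau}d\tau$ is smooth, equals one for $|\omega-E|\le\eta/2$, and vanishes for $|\omega-E|\ge\eta$. Let $\chi(k)$ be a smooth cutoff, supported near $k_*$ and equal to one on $\mathcal U$. Let $s(y)$ be the Fourier coefficients of $\chi S^{-1/2}$, and set

$$
\tilde c_j=\sum_{i,y}s_{ij}(y)\int\phi(\tau)A_{i,y}(\tau)\,d\tau .\tag{9}
$$

This operator is almost local by (c). The momentum components of $\tilde c_j\Omega$ are $\chi(k)u_j(k)$.

Take $\varepsilon_{ij}(k)=\langle u_i|H(k)|u_j\rangle$ on the support of $\chi$, and extend it smoothly. Then every momentum component of $R_j\Omega$ vanishes. Also $R_j^\dagger\Omega=0$, since no electron can be added at half filling. The normalization and the form of $\mathcal A$ follow.

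For the last claim, let $u=\sum_jw_ju_j(k)$. Choose a strictly local $A$ as above such that $A\Omega$ projects onto $u$ in the $\varepsilon$-eigenspace of $H(k)$. Put

$$
A'=(2\pi\ell)^{-1/2}\int e^{-\tau^2/2\ell-i\varepsilon\tau}A(\tau)\,d\tau .
$$

The momentum-$k$ component of $A'\Omega$ is $e^{-\ell(H(k)-\varepsilon)^2/2}A\Omega=u+O(e^{-c\ell})$. Splitting the integral at $|\tau|=r/2v$ gives $\|A'-A'^{[r]}\|\le Ce^{-cr}$ for all $r\ge\ell$. An operator $D$ supported in $B_r$ creates its hole in $B_r$, so each momentum component of $D\Omega$ has norm at most $(2r+1)\|D\|$. Summing over $r\ge\ell$ shows that $A'^{[\ell]}\Omega$ also has component $u+O(e^{-c\ell})$. ∎

Equation (8) is an effective theory of fermions with short-range interactions. To see this, apply $H$ to a product of several translates of the $\tilde c_j$ acting on $\Omega$, and anticommute each $R_j$ to the right. What remains is the free motion given by $\varepsilon$, plus terms containing $\{R_{i,x},\tilde c_{j,y}\}$. These decay rapidly with $|x-y|$.

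We now dope the system and keep the operators (9) unchanged. By a ground state of hole density $\rho$ we mean any limit of translation-averaged torus ground states with $N_h/L^2\to\rho$. Such a state may be paired, striped or phase separated.

**Theorem 3.** *For the operators of Theorem 2 there is a constant $C$ such that, in every ground state of hole density $\rho$ and for every $k\in\mathcal U$, the spectral function of $\tilde c$ obeys*

$$
\Big|\int\mathcal A\,d\omega-1\Big|\le C\rho,\qquad
\Big|\int(\omega-\varepsilon)\mathcal A\,d\omega\Big|\le C\rho,\qquad
\int(\omega-\varepsilon)^2\mathcal A\,d\omega\le C\rho .
$$

*In particular, the weight farther than $\Gamma$ from the undoped band is at most $C\rho/\Gamma^2$.*

*Proof.* Discard $N_h$ spins of $\Omega$ and replace them by holes. This gives a mixed trial state of energy at most $E_0+(4J+h/2)N_h$. By Lemma 2, the doped ground state therefore has $\langle q_0\rangle\le C\rho$. For almost local $Z$ with $Z\Omega=Z^\dagger\Omega=0$, Eq. (5) then gives

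$$
|\langle Z\rangle|\le\sum_r\|Z^{(r)}\|\,(2r+1)^2\langle q_0\rangle\le C_Z\,\rho .\tag{10}
$$

Let $A$ and $B$ each be one of the $\tilde c_j$ or $R_j$. By (9), these operators raise the energy by an amount in $[E-\eta,E+\eta]$. So $A_x^\dagger B\Omega$ is a half-filled state of energy at most $2\eta<\Delta$, and it must be a multiple of $\Omega$. Moreover $BA_x^\dagger\Omega=0$. The same statements hold with $A_x$ and $B$ exchanged.

Thus (10) applies to $\sum_xe^{-ik\cdot x}\{A_x^\dagger,B\}$ minus its expectation in $\Omega$. This operator is almost local, uniformly in $k$. Consequently $(A,B)_k$ differs from its half-filled value by at most $C\rho$.

In the form $(\cdot,\cdot)_k$, a translation by $y$ acts as the factor $e^{-ik\cdot y}$. By (8), $[H,\tilde c]-\varepsilon\tilde c$ is therefore equivalent to $R=\sum_jw_jR_j$. The three integrals in the theorem are $(\tilde c,\tilde c)_k$, $(\tilde c,R)_k$ and $(R,R)_k$. Their half-filled values are $1$, $0$ and $0$. ∎

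The first bound supplies, to order $\rho$, the sum rule that the operators of Ref. [2] lacked. The proof uses only stationarity, translation invariance and an energy bound. It thus applies also to thermal states, with $\rho$ replaced by $\rho+|e|$, where $e$ is the energy per site measured from that of $\Omega$.

These results have limits. The constants are not controlled as $h\to0$, where the magnon gap closes, so the question of a pole at $h=0$ remains open. We do not claim that the bounds are numerically useful at $\rho=1/8$. The proof does not determine $k_0$, the spin of the lowest band, or its overlap with a bare electron. At very large $t/J$ the bag may be a ferromagnetic bubble [20], and the theorems cover that case as well. Theorem 3 does not decide whether the doped state is a Fermi liquid or a superconductor.

In summary, for isotropic exchange, any hopping and any nonzero staggered field, the lowest one-hole states of the infinite t–J model form exact quasiparticle bands. Composite operators remove the incoherent background from these bands completely, and operators of finite range do so with exponentially small error. The operators built at half filling remain accurate at small nonzero hole density, whatever order the holes develop. In the presence of the field, the free-particle spectrum and the continuity under doping that Eder and Ohta found on sixteen sites therefore hold for the low-lying bands in the thermodynamic limit.

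---

[1] L. N. Bulaevskii, E. L. Nagaev and D. I. Khomskii, Sov. Phys. JETP **27**, 836 (1968); S. A. Trugman, Phys. Rev. B **37**, 1597 (1988); J. R. Schrieffer, X.-G. Wen and S.-C. Zhang, Phys. Rev. Lett. **60**, 944 (1988).

[2] R. Eder and Y. Ohta, *Spin bags in the doped t–J model*, Phys. Rev. B **50**, 10043 (1994).

[3] E. Dagotto and J. R. Schrieffer, Phys. Rev. B **43**, 8705 (1991).

[4] M. Brunner, F. F. Assaad and A. Muramatsu, Phys. Rev. B **62**, 15480 (2000); A. S. Mishchenko, N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. B **64**, 033101 (2001); J. Bonča, S. Maekawa and T. Tohyama, arXiv:0706.0105.

[5] C. L. Kane, P. A. Lee and N. Read, Phys. Rev. B **39**, 6880 (1989); M. Callsen, J. H. Nyhegn, K. K. Nielsen and G. M. Bruun, arXiv:2604.14039; A. V. Syromyatnikov, arXiv:2606.14374.

[6] D. N. Sheng, Y. C. Chen and Z. Y. Weng, Phys. Rev. Lett. **77**, 5102 (1996); C. Cui, J.-Y. Zhao and Z.-Y. Weng, arXiv:2602.21206.

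[7] N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002); D. A. Yarotsky, arXiv:math-ph/0411042.

[8] J. Haegeman, S. Michalakis, B. Nachtergaele, T. J. Osborne, N. Schuch and F. Verstraete, Phys. Rev. Lett. **111**, 080401 (2013).

[9] S. Bachmann, W. Dybalski and P. Naaijkens, arXiv:1412.2970.

[10] A. Bohrdt *et al.*, arXiv:2410.19500.

[11] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971). For the form used here see B. Wong, S. Bravyi, D. Gosset and Y. Liu, arXiv:2602.03605, and Facts 1–3 in the first paper of Ref. [12].

[12] S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401, Theorem 1, with field $h/2$ multiplying the Pauli matrices. A uniform gap with a smaller constant was proved independently by C. Rayudu and J. Takahashi, arXiv:2607.10765.

[13] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012). For fermions see B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).

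[14] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983). See also Datta and Kennedy [7].

[15] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Theorem 8.20.

[16] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974).

[17] N. Anari, K. Liu and S. Oveis Gharan, arXiv:2001.00303.

[18] S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).

[19] A. Kitaev, Ann. Phys. **321**, 2 (2006), Appendix D.

[20] S. R. White and I. Affleck, Phys. Rev. B **64**, 024411 (2001).
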